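\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\hm}{\widehat m}
\newcommand{\ho}{\widehat\omega}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\mfc}{m_{fc}}
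\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the local deformed semicircle law\\ for Wigner matrices with random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=\lambda V+W$, where $W$ is a Wigner matrix and $V$ is an independent diagonal matrix with i.i.d.\ entries. We give a short proof of the strong local deformed semicircle law of Lee and Schnelli, up to the spectral edges. The matrix is revealed one row and column at a time while the spectral parameter moves along an explicit path, and a single scalar recursion gives the optimal error $1/(N\eta)$. We need no weak law, continuity argument, fluctuation averaging, cumulant expansion or Gaussian comparison. We also show that the off-diagonal estimate in the original statement fails in a small window around the edges, and we prove it there with the missing term.
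\end{abstract}

\section{Introduction}

The eigenvalues of a large $N\times N$ Wigner matrix $W$ follow the semicircle law even on intervals that contain only a few of them. In terms of the Green function, $N^{-1}\Tr(W-z)^{-1}$ differs from the Stieltjes transform of the semicircle law by at most $1/(N\eta)$, $z=E+\ii\eta$, up to logarithmic factors. This \emph{local semicircle law} goes back to \cite{ESY} and took its strong form in \cite{EYY}; see \cite{BK} for an exposition.

Adding a diagonal matrix $V$ with i.i.d.\ entries gives the model
\begin{equation}\label{model}
H=\lambda V+W ,
\end{equation}
whose limiting eigenvalue distribution is the \emph{deformed semicircle law} \cite{P}. Lee and Schnelli \cite[Theorem 2.10]{LS} proved the corresponding strong local law. They first obtain a weak law by a continuity argument in $\eta$. They then prove a fluctuation averaging lemma by a high moment expansion, and feed it about $\log\log N$ times into a stability estimate for the self-consistent equation.

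Several parts of this scheme have since been simplified. The expansion can be replaced by recursive moment bounds, based on Stein's method for Wigner matrices \cite{GNTT} or on cumulant expansions for deformed Wigner matrices \cite{HKR}. The bootstrap in $\eta$ and the stability analysis then remain. A second line of work lets the entries evolve in time and follows the Green function along characteristics. This is short for Gaussian entries; see \cite{HL} and \cite[Appendix C]{HK}. Von Soosten and Warzel \cite{vSW} extended it to a class of regular entry densities and obtained the weak semicircle law in the bulk. For general entries, the zigzag strategy alternates the flow with a Green function comparison. In this way Cipolloni, Erd\H{o}s and Henheik \cite{CEH} recently treated arbitrary deformations, with errors optimal up to $N^\epsilon$. For Erd\H{o}s--R\'enyi graphs, Henheik and Knowles \cite{HK} avoid the comparison by a flow adapted to Bernoulli entries.

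In this paper we take the \emph{size of the matrix} as the time variable. The upper left corners $H_1,H_2,\dots,H_N$ of $H$ arrive at $H$ itself, whatever the law of the entries, so no comparison is needed. One step of this process is described exactly by Schur's formula, and its characteristics are explicit. Along them, the error in the local law obeys a scalar recursion whose noise terms are martingale differences. Burkholder's inequality then gives the bound $1/(N\eta)$ in one pass, at a fixed $z$, and in the same way in the bulk and at the edges. The argument is confined to diagonal deformations and, unlike \cite{HKR,CEH}, does not give isotropic estimates.

The underlying ideas have a history. Characteristics appear already in the work of Marchenko and Pastur \cite{MP}, who add rank-one terms one at a time, and of Pastur \cite{P}. Our way of summing errors along a characteristic and closing the estimate by a stopping argument is modelled on \cite{HL,vSW}. Moving a real spectral parameter after each rank-one update is the barrier method of \cite{BSS,SV}. For sample covariance matrices, martingale interpolations that add one sample at a time while adjusting the resolvent are used in \cite{CM,Ch}. What we have not seen before is the use of discrete characteristics for the corners of a Wigner matrix to obtain the optimal local law.

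One point of \cite[Theorem 2.10]{LS} has to be corrected. Its estimate on the averaged Green function is proved here exactly as stated. Its estimate on the off-diagonal entries is proved as stated, except when $z$ is within about $\lambda N^{-1/2}$ of a spectral edge. In that window the stated estimate is false in general (Proposition~\ref{prop.counter}), and we prove it with an additional term.

Section~\ref{sec.results} contains the assumptions and the results. Section~\ref{sec.fixed} proves the local law for a fixed potential and is the core of the paper. Section~\ref{sec.strong} passes to the random potential, using deterministic estimates proved in the Appendix. No result of \cite{LS} is used.

\section{Definition and Results}\label{sec.results}

\subsection{Free convolution}

Let $\rho$ be a compactly supported probability measure on $\R$, and write $z=E+\ii\eta\in\C^+$. We quote two classical facts \cite{P,B}.
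\begin{itemize}
\item[(F1)] The equation
\begin{equation}\label{pastur}
\omega=z+\int\frac{\dd\rho(x)}{x-\omega}
\end{equation}
has exactly one solution $\omega\in\C^+$. The function $z\mapsto\omega-z$ is the Stieltjes transform of a probability measure, the free convolution of $\rho$ with the semicircle law.
\item[(F2)] Suppose that $\{u\in\R:\int(x-u)^{-2}\dd\rho(x)>1\}$ is an interval $(\tau_1,\tau_2)$ whose endpoints lie outside the support of $\rho$. Then the free convolution has support $[L_1,L_2]$, where $L_i=\tau_i-\int(x-\tau_i)^{-1}\dd\rho(x)$.
\end{itemize}
The imaginary part of \eqref{pastur} gives the first of the following relations, and the others are immediate consequences:
\begin{equation}\label{impastur}
\int\frac{\dd\rho(x)}{|x-\omega|^2}=1-\frac{\eta}{\im\omega}\,,\qquad |\omega-z|\le1\,,\qquad 0<\im\omega-\eta\le\frac1{\im\omega}\,.
\end{equation}

\subsection{Assumptions}

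\subsubsection{Definition of the model}

\begin{definition}\label{def.wigner}
A \emph{Wigner matrix} is a real symmetric or complex Hermitian $N\times N$ matrix $W$ whose entries $(w_{ij})_{i\le j}$ are independent and centered, satisfy $\E|w_{ij}|^2=1/N$ for $i\ne j$, and obey
\begin{equation}\label{tail}
\bbP\big(\sqrt N|w_{ij}|>x\big)\le C_0\,\ee^{-x^{1/\theta}}\,,\qquad x>0\,,
\end{equation}
for some constants $C_0$ and $\theta>1$.
\end{definition}

For a real diagonal matrix $D=\diag(d_1,\dots,d_N)$ and $H=D+W$, we put
\[
G(z):=(H-z)^{-1}\,,\qquad m(z):=\frac1N\Tr G(z)\,.
\]
Let $\ho=\ho(z)$ solve \eqref{pastur} with $\rho=N^{-1}\sum_i\delta_{d_i}$, and set
\begin{equation}\label{defg}
g_i:=\frac1{d_i-\ho}\,,\qquad \hm:=\ho-z=\frac1N\sum_{i=1}^Ng_i\,,\qquad \Psi:=\sqrt{\frac{\im\ho}{N\eta}}+\frac1{N\eta}\,.
\end{equation}
In the model \eqref{model}, $D=\lambda V$, where the diagonal entries $v_i$ of $V$ are i.i.d.\ with law $\mu$ and independent of $W$. We then let $\omega=\omega(z)$ solve \eqref{pastur} with $\rho$ the law of $\lambda v_1$. Thus $\mfc:=\omega-z$ is the Stieltjes transform of the deformed semicircle law.

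\subsubsection{Assumption on $\lambda V$ and $\mu$}

We fix $\lambda_0>0$ and let $\lambda$ range over $[0,\lambda_0]$. We use the following condition, in the form found in \cite{LSSY}.

\begin{assumption}\label{ass}
The measure $\mu$ is supported in $[-1,1]$, and
\[
\int\frac{\dd\mu(v)}{(v-x)^2}>\lambda_0^2\qquad\text{for all }x\in[-1,1]\,,
\]
where the integral may be infinite.
\end{assumption}

This covers both settings of \cite{LS}. There $\mu$ is centered and has a positive continuous density on $(-1,1)$, so the integral is infinite for $|x|<1$. At $x=\pm1$ it exceeds $1$ by Jensen's inequality, which settles the case $\lambda_0\le1$. For $\lambda_0>1$, the density in \cite{LS} is comparable to $(1+v)^{\mathrm a}(1-v)^{\mathrm b}$. If $\mathrm a,\mathrm b\le1$, the integral is infinite at $x=\pm1$. If $\mathrm a,\mathrm b>1$, our inequalities at $x=\pm1$ are the conditions $\lambda_0<\lambda_1$, $\lambda_0<\lambda_2$ imposed there.

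Under Assumption~\ref{ass}, the support of the deformed semicircle law is an interval $[L_1,L_2]$; see the Appendix. We write $\kappa:=\min_i|E-L_i|$.

\subsubsection{Notations and Conventions}

Fix $A_0>0$, let $2\le\xi\le A_0\log\log N$, and put
\[
p:=(\log N)^{\xi}\,,\qquad t:=p^{2\theta+2}\,.
\]
Both quantities are $N^{o(1)}$. An event $\Omega$ has \emph{high probability} if $\bbP(\Omega^c)\le\ee^{-\nu p}$ for some constant $\nu>0$ and all large $N$. It has high probability \emph{on} $\Omega_0$ if this holds for $\bbP(\Omega_0\cap\Omega^c)$. Since $p\ge(\log N)^2$, we may intersect $N^C$ such events.

The constants $c,C,\nu$, those implicit in $\caO(\cdot)$ and $\sim$, and the threshold for $N$ may depend on $\theta,C_0,A_0$ and, where relevant, on $\mu,\lambda_0,E_0$. They do not depend on $z$, $\lambda$ or $D$. Here $a\sim b$ means $cb\le a\le Cb$. Finally, we fix $E_0\ge3+\lambda_0$ and set
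\[
\caD:=\{E+\ii\eta\,:\,|E|\le E_0\,,\ N^{-1}\le\eta\le3\}\,.
\]

\subsection{Results}

\subsubsection{Local laws}

\begin{theorem}[Strong local law]\label{thm.strong}
Let $H=\lambda V+W$, with $W$ as in Definition~\ref{def.wigner} and $\mu$ as in Assumption~\ref{ass}. There is a constant $c_1$ such that, with high probability, the following hold simultaneously for all $z\in\caD$ and $\lambda\in[0,\lambda_0]$:
\begin{align}
|m(z)-\mfc(z)|&\le p^{c_1}\left(\min\left\{\frac{\lambda^{1/2}}{N^{1/4}},\frac{\lambda}{\sqrt{\kappa+\eta}\,\sqrt N}\right\}+\frac1{N\eta}\right),\label{strong1}\\
\max_{i\ne j}|G_{ij}(z)|&\le p^{c_1}\left(\sqrt{\frac{\im\mfc(z)+\chi\,\lambda^{1/2}N^{-1/4}}{N\eta}}+\frac1{N\eta}\right).\label{strong2}
\end{align}
Here $\chi=1$ if $\kappa+\eta\le p\lambda N^{-1/2}$, and $\chi=0$ otherwise.
\end{theorem}

In \cite{LS}, $\xi$ is about $\frac12A_0\log\log N$, the prefactor is $(\log N)^{Cc_1\xi}$ with $C\ge1$, the spectral domain is a subset of $\caD$, and high probability has the same meaning as here. So Theorem~\ref{thm.strong} contains \cite[Theorem 2.10]{LS}, except that \eqref{strong2} is stated there without the term containing $\chi$. That term cannot be dropped.

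\begin{proposition}\label{prop.counter}
In the setting of Theorem~\ref{thm.strong}, suppose that $\mu$ is not a point mass. Fix $\lambda\in(0,\lambda_0]$ and let $z=L_2+\ii N^{-2/3}$. Then, with constants that may depend on $\lambda$,
\[
\sqrt{\frac{\im\mfc(z)}{N\eta}}+\frac1{N\eta}\le CN^{-1/3}\,,\qquad\text{but}\qquad
\liminf_{N\to\infty}\bbP\Big(\max_{i\ne j}|G_{ij}(z)|\ge cN^{-7/24}\Big)>0\,.
\]
\end{proposition}

\begin{remark}
At this point $z$ the right side of \eqref{strong2} is $N^{-7/24+o(1)}$, so \eqref{strong2} is sharp there. The reason for the extra term is that the randomness of $V$ shifts the edge by an amount of order $\lambda N^{-1/2}$. The argument in \cite{LS} in fact bounds $G_{ij}$ with $\im\mfc$ increased by the right side of \eqref{strong1}, and \eqref{strong2} implies that bound. For $\lambda\le N^{-1/6}$ we have $\chi\lambda^{1/2}N^{-1/4}\le p/(N\eta)$, and the original statement holds on all of $\caD$.
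\end{remark}

Theorem~\ref{thm.strong} is derived from the following result for a fixed potential. Its first part requires no assumption on $D$ or $z$.

\begin{theorem}[Local law for a fixed potential]\label{thm.fixed}
Let $H=D+W$, with $W$ as in Definition~\ref{def.wigner} and $D$ real, diagonal and deterministic. For each $z\in\C^+$, with high probability,
\begin{equation}\label{fixed1}
|m(z)-\hm(z)|\le\frac{t^7}{N\eta}\,.
\end{equation}
If $\max_i|g_i|\le B$ on $\C^+$ for some constant $B$, then also, with high probability,
\begin{equation}\label{fixed2}
\max_{i,j}|G_{ij}(z)-\delta_{ij}g_i(z)|\le t^{18}\,\Psi(z)\,.
\end{equation}
\end{theorem}

With $N^\epsilon$ in place of the powers of $t$, estimates of this type are known \cite{LSSY,HKR,CEH}. The point here is the proof.

\subsubsection{Eigenvector delocalization}

\begin{corollary}\label{cor.deloc}
In the setting of Theorem~\ref{thm.strong}, with high probability, every $\ell^2$-normalized eigenvector $\mathbf u$ of $H$ satisfies $\max_i|u(i)|\le p^{c_1}N^{-1/2}$.
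\end{corollary}

\subsection{Outline of proofs}

Let $H_k$ be the upper left $k\times k$ corner of $H$, and let
\begin{equation}\label{deff}
f_k(u):=u+\frac1N\Tr(H_k-u)^{-1}\,,\qquad f_0(u):=u\,.
\end{equation}
If we replace the quadratic forms in Schur's formula by their means, we find
\[
f_k\approx f_{k-1}+\frac1N\,\frac{f_{k-1}'}{d_k-f_{k-1}}\,.
\]
So, at a point where $f_{k-1}\approx\ho$, adding the $k$th row and column has the same effect as shifting the argument by $g_k/N$. We compensate by shifting it by $-g_k/N$. Starting from $\ho$, where $f_0(\ho)=\ho$, we arrive after $N$ steps at $\ho-\hm=z$. This suggests $f_N(z)\approx\ho$, which is \eqref{fixed1}. Section~\ref{sec.fixed} makes this precise. What remains afterwards is to compare $\hm$ with $\mfc$, and this does not involve $W$.

\section{Local Law for a Fixed Potential}\label{sec.fixed}

\subsection{Preliminaries}

\subsubsection{Resolvent identities}

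Let $A$ be Hermitian and $R=(A-z)^{-1}$. The Ward identity reads $\|R\|_{\HS}^2=\eta^{-1}\im\Tr R$. If $A'$ is the Hermitian matrix obtained by bordering $A$ with a column $\ba$ and a diagonal entry $h$, Schur's formula gives
\begin{equation}\label{schur}
\Tr(A'-z)^{-1}-\Tr R=\frac{1+\ba^*R^2\ba}{h-z-\ba^*R\ba}\,.
\end{equation}
The numerator has modulus at most $1+|R\ba|^2$, and the denominator has imaginary part $-\eta(1+|R\ba|^2)$. So \eqref{schur} has modulus at most $1/\eta$.

To reach very small $\eta$ we use a standard monotonicity argument; cf.\ \cite[Section 10]{BK}. Let $z_*=E+\ii\eta_*$ with $\eta_*\ge\eta$. For real $x$ we have $|x-z|\ge(\eta/\eta_*)|x-z_*|$, hence
\[
\left|\frac1{x-z}-\frac1{x-z_*}\right|\le\frac{\eta_*}{\eta}\im\frac1{x-z_*}\,.
\]
By (F1) and the spectral theorem, it follows for $s=m$ and $s=\hm$ that
\begin{equation}\label{mono}
|s(z)-s(z_*)|\le\frac{\eta_*}\eta\im s(z_*)\,,\qquad |G_{ij}(z)-G_{ij}(z_*)|\le\frac{\eta_*}\eta\max_k\im G_{kk}(z_*)\,.
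\end{equation}

\subsubsection{Large deviation estimates}

We use Burkholder's inequality \cite{Bu}, combined with Minkowski's inequality, in the following form. If $(Y_k)$ are complex martingale differences and $p\ge2$, then
\begin{equation}\label{burk}
\Big\|\sum_kY_k\Big\|_p\le Cp\,\Big(\sum_k\|Y_k\|_p^2\Big)^{1/2}\,,
\end{equation}
where $C$ is universal. We convert moment bounds into high probability bounds by Markov's inequality, $\bbP(|Y|>\ee\|Y\|_p)\le\ee^{-p}$. The next lemma is standard.

\begin{lemma}\label{lem.LDE}
We have $\|w_{ij}\|_p\le Ct/\sqrt N$. Moreover, let $\ba,\bb$ be vectors whose coordinates are independent off-diagonal entries of $W$, and let $A$ be a deterministic matrix. Then
\[
\big\|\ba^*A\ba-N^{-1}\Tr A\big\|_p\le\frac{Ct}{N}\|A\|_{\HS}\,,\qquad \|\ba^*A\bb\|_p\le\frac{Ct}N\|A\|_{\HS}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{tail}, $\|w_{ij}\|_{2p}\le Cp^\theta N^{-1/2}$. So \eqref{burk} gives $\|\sum_lc_la_l\|_p\le Cp^{\theta+1}N^{-1/2}(\sum_l|c_l|^2)^{1/2}$ for deterministic $c_l$. Now write
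\[
\ba^*A\ba-\frac1N\Tr A=\sum_kA_{kk}\Big(|a_k|^2-\frac1N\Big)+\sum_k\bar a_k\sum_{l<k}A_{kl}a_l+\sum_la_l\sum_{k<l}A_{kl}\bar a_k\,.
\]
Each of the three outer sums consists of martingale differences, and each inner sum is independent of the factor in front of it. A second application of \eqref{burk} gives the claim. The same argument applies to $\sum_k\bar a_k\sum_lA_{kl}b_l$.
\end{proof}

\subsection{The discrete characteristic}

Fix $z\in\C^+$ and put $y:=\im\ho$ and $K:=t^3$. In this subsection and the next we assume that
\begin{equation}\label{domain}
N\eta y\ge K^2\,.
\end{equation}
For $0\le k\le N$, define the deterministic points $z_k$ and the random variables $X_k$ by
\[
z_k:=\ho-\frac1N\sum_{j\le k}g_j\,,\qquad \eta_k:=\im z_k\,,\qquad X_k:=N\eta_k\big(f_k(z_k)-\ho\big)\,.
\]
Then $z_0=\ho$ and $z_N=z$, so that
\[
X_0=0\,,\qquad X_N=N\eta\,\big(m(z)-\hm(z)\big)\,.
\]
Since $\im g_k=y|g_k|^2$, the heights $\eta_k$ decrease from $y$ to $\eta$, and
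\[
\eta_{k-1}=(1+\sigma_k^2)\,\eta_k\,,\qquad\text{where}\qquad\sigma_k:=|g_k|\sqrt{\frac{y}{N\eta_k}}\,.
\]
All errors will be measured in terms of $\sigma_k$. We have
\begin{equation}\label{sigma}
\sigma_k\le\frac1K\,,\qquad \frac{|g_k|}{N\eta_k}\le\frac{\sigma_k}K\,,\qquad \sum_{k=1}^N\sigma_k^2\le C\log N\,.
\end{equation}
The first two bounds follow from $y|g_k|\le1$ and $N\eta_ky\ge K^2$. For the third, note that $\sum_k\sigma_k^2\le2\sum_k\log(1+\sigma_k^2)=2\log(y/\eta)$, and that $y-\eta\le1/y\le N\eta$ by \eqref{impastur} and \eqref{domain}.

\subsection{Adding one row and column}

\begin{lemma}\label{lem.step}
Assume \eqref{domain}. There are martingale differences $Y_k$, for the filtration generated by $(H_k)$, with $\|Y_k\|_p\le Ct\sigma_k$, such that the following holds. With high probability on $\{|X_{k-1}|\le K\}$,
\begin{equation}\label{recursion}
X_k=\alpha_kX_{k-1}+Y_k+\caO(t^2\sigma_k^2)\,,
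\end{equation}
where $|\alpha_k|\le1+2\sigma_k^2/K$ and $|\alpha_k-1|\le3\sigma_k^2$.
\end{lemma}

\begin{proof}
We condition on $H_{k-1}$. If $|X_{k-1}|>K$, set $Y_k:=0$. Otherwise, write $f=f_{k-1}$, $g=g_k$, $\sigma=\sigma_k$ and $R=(H_{k-1}-z_k)^{-1}$, and put
\[
\Delta:=f(z_k)-\ho\,,\qquad \beta:=\eta_k\,g\,f'(z_k)\,.
\]

\emph{Step 1: moving the spectral parameter.} We have $\im f(z_{k-1})\le y+K/(N\eta)\le2y$. By \eqref{sigma}, the segment from $z_{k-1}$ to $z_k$ has length $|g|/N\le\eta_k/2$. So $|x-u|\ge|x-z_{k-1}|/2$ for real $x$ and $u$ on this segment, and the Ward identity gives
\begin{equation}\label{HSbound}
1+\frac1N\big\|(H_{k-1}-u)^{-1}\big\|_{\HS}^2\le\frac{4\im f(z_{k-1})}{\eta_{k-1}}\le\frac{8y}{\eta_k}\,.
\end{equation}
Hence $|f'|\le8y/\eta_k$ and $|f''|\le16y/\eta_k^2$ on the segment. In particular $|\beta|\le8y|g|\le8$. Since $z_{k-1}-z_k=g/N$, Taylor's formula at $z_k$ yields
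\begin{equation}\label{taylor}
N\eta_k\Delta+\beta=\frac{X_{k-1}}{1+\sigma^2}+\caO(\sigma^2)\,.
\end{equation}
It follows that $|\Delta|\le2K/(N\eta_k)$. By \eqref{sigma} and \eqref{domain}, this gives $|g\Delta|\le2\sigma$ and $|\Delta|\le2y/K$.

\emph{Step 2: adding the row and column.} Let $\bw=(w_{jk})_{j<k}$ and
\[
U:=g\Big(\bw^*R\bw-\frac1N\Tr R-w_{kk}\Big)\,,\qquad U':=\eta_k\,g\Big(\bw^*R^2\bw-\frac1N\Tr R^2\Big)\,.
\]
Then $d_k+w_{kk}-z_k-\bw^*R\bw=(1-g\Delta-U)/g$, so \eqref{schur} is the exact identity
\begin{equation}\label{exact}
X_k=N\eta_k\Delta+\frac{\beta+U'}{1-g\Delta-U}\,.
\end{equation}
Given $H_{k-1}$, the variables $U$ and $U'$ are centered. Their conditional $L^p$ norms are at most $Ct\sigma$, by Lemma~\ref{lem.LDE}, \eqref{HSbound}, and the bounds $\eta_k\|R^2\|_{\HS}\le\|R\|_{\HS}$ and $|g|/\sqrt N\le\sigma$. Thus $Y_k:=\beta U+U'$ has the required properties, and $|U|+|U'|\le Ct\sigma$ with high probability. Since $t\sigma\le t^{-2}$, we may expand \eqref{exact} to get
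\begin{equation}\label{expanded}
X_k=(N\eta_k\Delta+\beta)+b\,N\eta_k\Delta+Y_k+\caO(t^2\sigma^2)\,,\qquad b:=\frac{g^2f'(z_k)}N\,.
\end{equation}

\emph{Step 3: the linear coefficient.} The Ward identity gives $|f'(z_k)|\le\im f(z_k)/\eta_k\le(y+|\Delta|)/\eta_k$. Therefore
\[
|b|\le\sigma^2(1+2/K)\,.
\]
We insert \eqref{taylor} into the first two terms on the right side of \eqref{expanded}, and use $b\beta=\caO(\sigma^2)$. This gives \eqref{recursion} with $\alpha_k:=(1+b)/(1+\sigma^2)$. Both bounds on $\alpha_k$ follow from the bound on $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.fixed}}

\begin{proof}[Proof of \eqref{fixed1}]
First assume \eqref{domain}, and let $M_k:=\sum_{j\le k}Y_j$. By \eqref{burk} and \eqref{sigma}, we have $\|M_k\|_p\le Cpt\sqrt{\log N}$. So, with high probability, $\max_k|M_k|\le t^2$ and \eqref{recursion} holds for every $k$ with $|X_{k-1}|\le K$. On this event we show by induction that $|X_k|\le K$ for all $k$.

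Suppose that $|X_j|\le K$ for all $j<k$. For $1\le j\le k$ we then have
\[
X_j-M_j=\alpha_j(X_{j-1}-M_{j-1})+(\alpha_j-1)M_{j-1}+\caO(t^2\sigma_j^2)\,.
\]
Since $|X_{j-1}-M_{j-1}|\le2K$, the bounds on $\alpha_j$ give
\[
|X_j-M_j|\le|X_{j-1}-M_{j-1}|+Ct^2\sigma_j^2\,.
\]
Summing over $j$, we obtain $|X_k|\le t^2+Ct^2\log N\le K$. This closes the induction. Taking $k=N$ shows that $|m(z)-\hm(z)|\le K/(N\eta)$ with high probability.

If \eqref{domain} fails, choose $\eta_*>\eta$ such that $z_*=E+\ii\eta_*$ satisfies it with equality. This is possible because $N\eta\im\ho$ is continuous in $\eta$ and at least $N\eta^2$. By the first case, with high probability,
\[
|m(z_*)-\hm(z_*)|\le\frac K{N\eta_*}\,,\qquad \im\hm(z_*)\le\frac{K^2}{N\eta_*}\,,\qquad \im m(z_*)\le\frac{2K^2}{N\eta_*}\,.
\]
Now \eqref{mono} gives $|m(z)-\hm(z)|\le4K^2/(N\eta)\le t^7/(N\eta)$.
\end{proof}

As observed in \cite{vSW}, the entries of $G$ can be read off from Schur's formula once its trace is known.

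\begin{proof}[Proof of \eqref{fixed2}]
Fix $i\ne j$. Let $R$ be the resolvent of $H$ with rows and columns $i,j$ removed, and let $\bw_i,\bw_j$ be the corresponding columns of $W$ with rows $i,j$ removed. The $2\times2$ block of $G$ indexed by $\{i,j\}$ is the inverse of $\diag(g_i,g_j)^{-1}-\caE$, where
\[
\caE_{ab}:=\bw_a^*R\bw_b-\delta_{ab}\hm-w_{ab}\,,\qquad a,b\in\{i,j\}\,.
\]
By \eqref{fixed1} and two applications of the bound on \eqref{schur}, we have $|N^{-1}\Tr R-\hm|\le2t^7/(N\eta)$ with high probability. The Ward identity then gives $N^{-1}\|R\|_{\HS}\le t^4\Psi$. Also $N^{-1/2}\le\Psi$. So Lemma~\ref{lem.LDE}, applied conditionally on $R$, shows that $\|\caE\|\le t^8\Psi$ with high probability.

Let $\eta_*:=t^{17}/N$. If $\eta\ge\eta_*$, then $t^8\Psi=o(1)$ because $\im\ho\le\eta+1$. The Neumann series gives
\[
|G_{ab}-\delta_{ab}g_a|\le2B^2t^8\Psi\,.
\]
In particular, with high probability, all entries of $G(E+\ii\eta_*)$ are bounded by $2B$. If $\eta<\eta_*$, then \eqref{mono} gives $|G_{ab}-\delta_{ab}g_a|\le5B\eta_*/\eta\le t^{18}\Psi$.
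\end{proof}

\section{Strong Deformed Semicircle Law}\label{sec.strong}

We return to $D=\lambda V$. Let $\hmu:=N^{-1}\sum_i\delta_{v_i}$, and let $\delta$ be the supremum distance between the distribution functions of $\hmu$ and $\mu$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} states that $\bbP(\delta>x)\le2\ee^{-2Nx^2}$ for $x>0$. Hence
\[
\Xi:=\big\{\delta\le\sqrt{p/N}\big\}
\]
has high probability. The next lemma is deterministic and is proved in the Appendix.

\begin{lemma}\label{lem.stab}
Let $\epsilon:=\lambda\sqrt{p/N}$. On $\Xi$, for all $\lambda\in[0,\lambda_0]$, the following hold.
\begin{itemize}
\item[i.] $\max_i|g_i|\le C$ on $\C^+$.
\item[ii.] For $z\in\caD$, we have $|\hm-\mfc|\le C\epsilon/\sqrt{\kappa+\eta+\epsilon}$.
\item[iii.] For $z\in\caD$ with $\kappa+\eta\ge C_1\epsilon$, we have $\im\ho\le2\im\omega$. Here $C_1$ is a large constant.
\end{itemize}
\end{lemma}

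\subsection{Proof of Theorem~\ref{thm.strong}}

Condition on a realization of $V$ in $\Xi$. By Lemma~\ref{lem.stab}, both parts of Theorem~\ref{thm.fixed} apply. We use them at all points of an $N^{-5}$-net, of size at most $N^C$, of the set
\begin{equation}\label{bigset}
\big\{(\lambda,z)\,:\,0\le\lambda\le\lambda_0\,,\ |E|\le N\,,\ N^{-1}\le\eta\le3\big\}\,.
\end{equation}
On this set $G$ is Lipschitz with constant $CN^2$. If primes refer to a second point $(\lambda',z')$, then \eqref{defg} gives
\[
(\ho-\ho')\Big(1-\frac1N\sum_ig_ig_i'\Big)=z-z'-(\lambda-\lambda')\frac1N\sum_iv_ig_ig_i'\,.
\]
By \eqref{impastur} and Cauchy--Schwarz, $N^{-1}\sum_i|g_ig_i'|\le1-1/(N+1)$. So $\ho$, $\hm$ and $g_i$ are Lipschitz with constant $CN$. Since $\im\ho\ge\eta\ge1/N$, the right sides of \eqref{fixed1} and \eqref{fixed2} are at least $1/(3N)$ and change by a factor $1+o(1)$ over distances $N^{-5}$. Thus, with high probability, on all of \eqref{bigset},
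\begin{equation}\label{uniform}
|m-\hm|\le\frac{2t^7}{N\eta}\,,\qquad \max_{i,j}|G_{ij}-\delta_{ij}g_i|\le2t^{18}\Psi\,.
\end{equation}

Now let $z\in\caD$. The first bound in \eqref{uniform} and Lemma~\ref{lem.stab}\,\emph{ii} give \eqref{strong1}. Next, $\im\omega\le C\im\mfc$, because $\im\mfc=\im\omega\int|\lambda v-\omega|^{-2}\dd\mu(v)$ and $|\omega|\le C$. We use Lemma~\ref{lem.stab}\,\emph{iii} if $\chi=0$, and Lemma~\ref{lem.stab}\,\emph{ii} if $\chi=1$, to get
\[
\im\ho\le C\im\mfc+C\chi\sqrt\epsilon\,.
\]
Inserting this into the second bound in \eqref{uniform} gives \eqref{strong2}.\qed

\begin{remark}
The random variable $\zeta_0:=\hm-\mfc$ depends only on $V$. By \eqref{uniform} and Lemma~\ref{lem.stab}\,\emph{ii}, it satisfies both estimates of \cite[Theorem 2.12]{LS}, on the whole of $\caD$.
\end{remark}

\subsection{Delocalization of eigenvectors}

\begin{proof}[Proof of Corollary~\ref{cor.deloc}]
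With high probability all $|w_{ij}|\le Ct/\sqrt N$, so that $\|H\|\le N$. If $E$ is the eigenvalue of $\mathbf u$, we may therefore apply \eqref{uniform} at $z=E+\ii/N$, where $\Psi\le C$. The spectral theorem gives $|u(i)|^2\le N^{-1}\im G_{ii}(z)\le Ct^{18}/N$.
\end{proof}

\subsection{Off-diagonal entries at the edge}

\begin{proof}[Proof of Proposition~\ref{prop.counter}]
We use the notation of the Appendix, with $\tau=\tau_2$. Since $|L_2|\le\lambda+2$, we have $z\in\caD$. By \eqref{quadratic}, $\im\mfc\le|\omega-\tau|\le CN^{-1/3}$, which is the first claim.

Put $r:=\int g_\tau\,\dd(\hmu-\mu)$ and $\gamma:=-\int g_\tau^3\,\dd\mu>0$. On $\Xi$, \eqref{quadratic} and \eqref{perturbed} give $|\ho-\tau|\le N^{-1/4+o(1)}$. By \eqref{Fidentity}, the equation for $\ho$, and \eqref{ibp},
\[
\gamma(\ho-\tau)^2+\caO(|\ho-\tau|^3)=F(\ho)-L_2=\ii\eta+\int g_{\ho}\,\dd(\hmu-\mu)=\ii\eta+r+\caO(\epsilon|\ho-\tau|)\,.
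\]
Hence $\gamma(\ho-\tau)^2=r+\caO(N^{-2/3})$.

The real random variable $g_\tau(v_1)$ is bounded and not constant. By the central limit theorem, the probability of $\{r\le-N^{-1/2}\}$ has a positive limit. On the intersection of this event with $\Xi$, taking real parts gives $\im\ho\ge cN^{-1/4}$. If \eqref{uniform} holds as well, then $\im m\ge cN^{-1/4}$ and $\max_i|G_{ii}|\le C$. The Ward identity now yields
\[
cN^{5/12}\le\frac{\im m}\eta=\frac1N\sum_{i,j}|G_{ij}|^2\le C+N\max_{i\ne j}|G_{ij}|^2\,,
\]
which is the second claim.
\end{proof}

\appendix
\section{Appendix: Free Convolution Measure and Stability Bounds}

We prove Lemma~\ref{lem.stab}. As in \cite{B,Sh,LS}, we work with the inverse $F$ of the map $z\mapsto\omega$. Let $I:=[-\lambda,\lambda]$ and
\[
g_u(v):=\frac1{\lambda v-u}\,,\qquad F(u):=u-\int g_u\,\dd\mu\,,\qquad h(u):=\int|g_u|^2\,\dd\mu\,.
\]
We assume throughout that $\Xi$ holds. For a Lipschitz function $\phi$ on $[-1,1]$, integration by parts gives
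\begin{equation}\label{ibp}
\Big|\int\phi\,\dd(\hmu-\mu)\Big|\le2\sqrt{p/N}\;\mathrm{Lip}(\phi)\,.
\end{equation}

\subsection{Separation from the support}

\begin{lemma}\label{lem.sep}
There is a constant $c_0>0$ such that $\int|g_u|^2\dd\mu>1$ and $\int|g_u|^2\dd\hmu>1$ whenever $\dist(u,I)\le c_0$.
\end{lemma}

\begin{proof}
For $s>0$, the function $J_s(x):=\int(\lambda_0|v-x|+s)^{-2}\dd\mu(v)$ is continuous on $[-1,1]$. By Assumption~\ref{ass}, it increases at every point to a limit larger than $1$ as $s\downarrow0$. By compactness, $\min J_{c_0}>1$ for some $c_0>0$. By \eqref{ibp}, the same holds with $\hmu$ in place of $\mu$ when $N$ is large. Finally, if $|u-\lambda x|\le c_0$ with $x\in[-1,1]$, then $|\lambda v-u|\le\lambda_0|v-x|+c_0$.
\end{proof}

By \eqref{impastur}, both $\omega$ and $\ho$ therefore stay at distance at least $c_0$ from $I$, for all $z\in\C^+$. This proves Lemma~\ref{lem.stab}\,\emph{i}.

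On each component of $\R\setminus I$, the function $h$ is strictly decreasing in $|u|$, and $h(u)\le1$ for $|u|\ge\lambda+1$. So $\{u\in\R:h(u)>1\}=(\tau_1,\tau_2)$, where $h(\tau_i)=1$ and $\lambda+c_0<|\tau_i|\le\lambda+1$. By (F2), the deformed semicircle law has support $[L_1,L_2]$ with $L_i=F(\tau_i)$.

For $z\in\caD$, the points $\omega,\ho,\tau_1,\tau_2$ all belong to
\[
\caK:=\big\{u\,:\,\im u\ge0\,,\ \dist(u,I)\ge c_0\,,\ |u|\le E_0+4\big\}\,.
\]
On $\caK$ we have $|g_u|\sim1$, and $h$ is Lipschitz. We call $u\in\caK$ \emph{low} if $\im u<c_0/2$. For a low point, $\lambda v-\re u$ has modulus at least $c_0/2$ and a sign that does not depend on $v\in[-1,1]$.

\subsection{Square root behaviour}

\begin{lemma}\label{lem.sqrt}
For $u\in\caK$ and $i=1,2$,
\begin{gather}
|F(u)-L_i|\sim|u-\tau_i|^2\,,\label{quadratic}\\
\min_j|u-\tau_j|\le C\big(\im u+|1-h(u)|\big)\,.\label{distance}
\end{gather}
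\end{lemma}

\begin{proof}
Using $g_u-g_{u'}=(u-u')g_ug_{u'}$ twice, together with $\int g_{\tau_i}^2\dd\mu=1$, we obtain
\begin{equation}\label{Fidentity}
F(u)-L_i=-(u-\tau_i)^2\int g_{\tau_i}^2\,g_u\,\dd\mu\,.
\end{equation}
Here $g_{\tau_i}^2\sim1$ is positive. If $u$ is low, then $\re g_u$ has a fixed sign and $|\re g_u|\ge c$. Otherwise $\im g_u\ge c$. In either case the integral has modulus of order one, which proves \eqref{quadratic}.

The bound \eqref{distance} is trivial unless $u$ is low. Let $u$ be low, with, say, $x:=\re u\ge\lambda+c_0/2$. Then $h'\le-c$ on the real interval between $x$ and $\tau_2$. Therefore $c|x-\tau_2|\le|1-h(x)|\le|1-h(u)|+C\im u$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Lemma~\ref{lem.stab} ii and iii]
By \eqref{pastur}, \eqref{impastur} and \eqref{ibp},
\begin{equation}\label{perturbed}
F(\omega)=z\,,\quad 1-h(\omega)=\frac\eta{\im\omega}\,,\qquad F(\ho)=z+\caO(\epsilon)\,,\quad 1-h(\ho)=\frac\eta{\im\ho}+\caO(\epsilon)\,.
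\end{equation}
Put $\Lambda:=|\ho-\omega|=|\hm-\mfc|$ and $s:=\sqrt{\kappa+\eta}$, so that $\min_i|z-L_i|\sim s^2$. Applying \eqref{quadratic} at the nearer edge gives
\[
\Lambda\le|\omega-\tau_i|+|\ho-\tau_i|\le C\sqrt{s^2+\epsilon}\,.
\]
This proves \emph{ii} when $s^2\le C_1\epsilon$. From now on, let $s^2\ge C_1\epsilon$. The constants below do not depend on $C_1$.

Lemma~\ref{lem.sqrt} and \eqref{perturbed} give
\[
q:=\im\omega+\frac\eta{\im\omega}\ge cs\,.
\]
Set $S:=1-\int g_\omega g_{\ho}\,\dd\mu$. Then $\Lambda|S|=|F(\ho)-F(\omega)|\le C\epsilon$, so we need a lower bound on $|S|$. Write $\ho^*$ for the complex conjugate of $\ho$. Expanding $\int|g_\omega-g_{\ho^*}|^2\dd\mu$ and using \eqref{perturbed}, we find
\begin{align*}
2\re S&=\big(1-h(\omega)\big)+\big(1-h(\ho)\big)+|\omega-\ho^*|^2\int|g_\omega g_{\ho}|^2\,\dd\mu\\
&\ge\frac\eta{\im\omega}+c\,|\omega-\ho^*|^2-C\epsilon\,.
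\end{align*}
If $|\omega-\ho^*|\ge c_0/2$, this shows that $|S|\ge cq-C\epsilon$, since $\im\omega\le4$. Otherwise $\omega$ and $\ho$ are both low and lie on the same side of $I$. Then
\[
|\im S|=\left|\int\big[(\lambda v-\re\ho)\im\omega+(\lambda v-\re\omega)\im\ho\big]\,|g_\omega g_{\ho}|^2\,\dd\mu\right|\ge c\im\omega\,,
\]
and again $|S|\ge cq-C\epsilon$. Since $\epsilon\le s^2/C_1\le Cs/C_1$, we get $|S|\ge cs$ for large $C_1$. Hence $\Lambda\le C\epsilon/s$, which completes the proof of \emph{ii}.

Finally, by \eqref{perturbed} and the Lipschitz continuity of $h$,
\[
|\im\ho-\im\omega|+\left|\frac\eta{\im\ho}-\frac\eta{\im\omega}\right|\le C(\Lambda+\epsilon)\le\frac{Cs}{C_1}\le\frac q4\,,
\]
for large $C_1$. One of $\im\omega$ and $\eta/\im\omega$ is at least $q/2$. In either case it follows that $\im\ho\le2\im\omega$, which is \emph{iii}.
\end{proof}

\begin{thebibliography}{99}

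\bibitem{BSS} J.~Batson, D.~A.~Spielman, N.~Srivastava: \emph{Twice-Ramanujan sparsifiers}, SIAM J.\ Comput.\ \textbf{41} (2012).

\bibitem{BK} F.~Benaych-Georges, A.~Knowles: \emph{Lectures on the local semicircle law for Wigner matrices}, arXiv:1601.04055.

\bibitem{B} P.~Biane: \emph{On the free convolution with a semi-circular distribution}, Indiana Univ.\ Math.\ J.\ \textbf{46} (1997).

\bibitem{Bu} D.~L.~Burkholder: \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988).

\bibitem{Ch} C.~Cheng: \emph{Dimension-free spectral laws and the risk of spectral filters}, arXiv:2611.21254.

\bibitem{CM} C.~Cheng, A.~Montanari: \emph{Dimension free ridge regression}, Ann.\ Statist.\ \textbf{52} (2024).

\bibitem{CEH} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik: \emph{On a Rosenzweig-Porter-type model}, arXiv:2607.02446.

\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein, H.-T.~Yau: \emph{Local semicircle law and complete delocalization for Wigner random matrices}, Comm.\ Math.\ Phys.\ \textbf{287} (2009).

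\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau, J.~Yin: \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv.\ Math.\ \textbf{229} (2012).

\bibitem{GNTT} F.~G\"otze, A.~Naumov, A.~Tikhomirov, D.~Timushev: \emph{On the local semicircular law for Wigner ensembles}, Bernoulli \textbf{24} (2018).

\bibitem{HKR} Y.~He, A.~Knowles, R.~Rosenthal: \emph{Isotropic self-consistent equations for mean-field random matrices}, Probab.\ Theory Related Fields \textbf{171} (2018).

\bibitem{HK} J.~Henheik, A.~Knowles: \emph{Bernoulli flow for Erd\H{o}s-R\'enyi graphs}, arXiv:2609.15566.

\bibitem{HL} J.~Huang, B.~Landon: \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab.\ Theory Related Fields \textbf{175} (2019).

\bibitem{LS} J.~O.~Lee, K.~Schnelli: \emph{Local deformed semicircle law and complete delocalization for Wigner matrices with random potential}, J.\ Math.\ Phys.\ \textbf{54} (2013). Statements and numbering refer to the arXiv version.

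\bibitem{LSSY} J.~O.~Lee, K.~Schnelli, B.~Stetler, H.-T.~Yau: \emph{Bulk universality for deformed Wigner matrices}, Ann.\ Probab.\ \textbf{44} (2016).

\bibitem{MP} V.~A.~Marchenko, L.~A.~Pastur: \emph{Distribution of eigenvalues for some sets of random matrices}, Math.\ USSR-Sb.\ \textbf{1} (1967).

\bibitem{Ma} P.~Massart: \emph{The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality}, Ann.\ Probab.\ \textbf{18} (1990).

\bibitem{P} L.~A.~Pastur: \emph{On the spectrum of random matrices}, Theor.\ Math.\ Phys.\ \textbf{10} (1972).

\bibitem{Sh} T.~Shcherbina: \emph{On universality of local edge regime for the deformed Gaussian unitary ensemble}, J.\ Stat.\ Phys.\ \textbf{143} (2011).

\bibitem{vSW} P.~von Soosten, S.~Warzel: \emph{Random characteristics for Wigner matrices}, Electron.\ Commun.\ Probab.\ \textbf{24} (2019).

\bibitem{SV} N.~Srivastava, R.~Vershynin: \emph{Covariance estimation for distributions with $2+\varepsilon$ moments}, Ann.\ Probab.\ \textbf{41} (2013).

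\end{thebibliography}

\end{document}
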